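\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,graphicx,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\reals}{\mathbb{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}

\title{Beyond the Polyak Stepsize:\\ A Universal Worst-Case Construction for Adaptive Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

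\begin{abstract}
We study how fast gradient descent can converge when its stepsizes are chosen adaptively. \citet{he2025} built worst-case functions for the Polyak stepsize and asked for a construction that handles general adaptive stepsizes. Our first main result covers every deterministic rule that computes a nonnegative stepsize from the iterates, function values and gradients seen so far. Every such rule has worst-case error $\Omega(K^{-8/5})$ on smooth convex functions and needs $\Omega(\kappa^{5/8}\log(1/\varepsilon))$ iterations on smooth strongly convex functions. Hence no such rule attains Nesterov's rates. Our second main result concerns rules that stay within constant factors of the Polyak stepsize. For them, the same construction gives lower bounds of the same order as the known upper bounds for the Polyak stepsize, including the bound under simultaneous H\"older smoothness and H\"older growth.
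\end{abstract}

\section{Introduction}
An adaptive stepsize rule chooses the step of gradient descent from information gathered along the trajectory. A classical example is due to \citet{polyak1969}:
\begin{equation}\label{eq:polyak}
\alpha_k=\frac{f(x^k)-f^\star}{\|\nabla f(x^k)\|^2}.
\end{equation}
Other rules estimate curvature from successive gradients \citep{bb1988,malitsky2020}. These methods use no momentum, yet they often outperform constant stepsizes by a wide margin.

The worst-case behavior of \eqref{eq:polyak} is well understood. \citet{hazan2019} proved an $\cO(1/K)$ rate for smooth convex functions and an $\cO(\kappa\log(1/\varepsilon))$ complexity for condition number $\kappa$. \citet{he2025} showed that both are tight, using a planar quadratic and an initial point from which $\alpha_k$ stays constant. They also proved an upper bound under H\"older smoothness and growth, and closed by asking for a universal worst-case function for general adaptive stepsizes.

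Schedules fixed in advance are also well understood. The silver stepsizes achieve $\cO(K^{-\log_2(1+\sqrt2)})$ \citep{ap2025a,ap2025b}. \citet{ma2026} proved that no nonnegative schedule reaches the $\cO(K^{-2})$ rate of \citet{nesterov1983}. The silver exponent was then shown to be optimal \citep{ye2026,liu2026}, and \citet{jeong2026} obtained bounds that are sharp up to constants. These proofs build the hard function from the whole schedule. They do not apply to an adaptive rule, whose schedule changes when the function does, and both \citet{ma2026} and \citet{jeong2026} exclude such rules from their models. To our knowledge, the best lower bounds valid for all adaptive rules are still those for all first-order methods, namely $\Omega(K^{-2})$ and $\Omega(\sqrt\kappa\log(1/\varepsilon))$ \citep{ny1983}. This leaves a basic question open:
\begin{center}
\textit{Can adaptive stepsizes replace momentum?}
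\end{center}

A second question comes from the fragility of the known example. \citet{he2025} showed that their worst-case orbit is unstable, and observed that small numerical errors lead to much faster convergence. One might hope to exploit this on purpose:
\begin{center}
\textit{Can perturbing the Polyak stepsize improve its worst-case rate?}
\end{center}

\paragraph{Contributions} For deterministic rules with nonnegative stepsizes, the answer to both questions is no. Our main tool is a resisting oracle that keeps the angle between $\nabla f(x^k)$ and $x^k-x^\star$ equal to $\pi/5$, whatever stepsizes are used. We prove that its answers always come from a strongly convex function whose condition number is bounded by an absolute constant (Proposition~\ref{prop:angle}). Distances to the minimizer then evolve as if the Hessian had a nonreal eigenvalue. Combining copies of this oracle at many scales gives the exponents $5/8$ and $8/5$ (Theorems~\ref{thm:sc} and~\ref{thm:cvx}).

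For the second question, we combine one copy of the oracle with a scalar quadratic. This extends the function-value lower bounds of \citet{he2025} to Polyak steps with history-dependent multipliers, and supplies the lower bound missing from their Table~1 (Theorems~\ref{thm:band} and~\ref{thm:holder}). Table~\ref{table:rates} lists the results.

Three ingredients have precedents. \citet{guille2022} use a resisting oracle with function values proportional to squared distances, for a larger class that contains nonconvex functions. \citet{hernanz2026} uses planar spirals, with gradients that are complex multiples of the iterates, to analyze the heavy-ball method with fixed parameters. \citet{wu2026} average logarithmic contraction factors against a power law to bound extragradient schedules. The new step here is to maintain a fixed angle online, against arbitrary stepsizes, while preserving convexity and smoothness.

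\begin{table}[h]
\centering
\caption{Lower bounds for adaptive gradient descent. The strongly convex rows count iterations; the other rows bound the best function value gap.}\label{table:rates}
\resizebox{\textwidth}{!}{
\begin{tabular}{cccc}
\toprule
Stepsize rule & Function class & Previous bound & This paper\\
\midrule
Any & smooth & $\Omega(K^{-2})$ & $\Omega(K^{-8/5})$\\
Any & smooth, strongly convex & $\Omega(\kappa^{1/2}\log\frac1\varepsilon)$ & $\Omega(\kappa^{5/8}\log\frac1\varepsilon)$\\
\midrule
Polyak-type & smooth, strongly convex & same, constant multiplier only & $\Omega(\kappa\log\frac1\varepsilon)$\\
Polyak-type, $\gamma_+\le2$ & $\nu$-H\"older smooth & same, constant multiplier only & $\Omega(K^{-(\nu+1)/2})$\\
Polyak-type, $\gamma_+\le2$ & $\nu$-H\"older smooth, $r$-growth & left blank in \citet{he2025} & $\Omega(K^{-r(\nu+1)/(2(r-\nu-1))})$\\
\bottomrule
\end{tabular}}
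\end{table}

\section{Preliminaries}
Let $f:\reals^d\to\reals$ be convex and differentiable, with a nonempty set $\cX^\star$ of minimizers and minimum value $f^\star$. As usual for oracle lower bounds, $d$ may grow with the iteration count and the condition number.

\begin{definition}\label{def:rule}
A \emph{stepsize rule} is a deterministic map that assigns a number $h_k\ge0$ to each history $(x^i,f(x^i),\nabla f(x^i))_{0\le i\le k}$. It may depend on $K$, $d$, $f^\star$ and the parameters of the function class. The rule is of \emph{Polyak type} with parameters $0<\gamma_-\le\gamma_+$ if it always satisfies $\gamma_-\alpha_k\le h_k\le\gamma_+\alpha_k$.
\end{definition}

\begin{algorithm}[H]
\textbf{input} initial point $x^0$, iteration count $K$, a stepsize rule\\
\For{$k=0,\dots,K-1$}{
obtain $h_k$ from the rule\\
$x^{k+1}=x^k-h_k\nabla f(x^k)$}
\caption{Adaptive gradient descent}
\end{algorithm}
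\medskip

No continuity, boundedness or descent property is required of a rule. Line searches, which evaluate $f$ at points other than the iterates, are not covered. We take the function classes from \citet{he2025}.

\begin{definition}
For $\nu\in(0,1]$, we call $f$ \emph{$(\nu,L_\nu)$-H\"older smooth} if $\|\nabla f(x)-\nabla f(y)\|\le L_\nu\|x-y\|^\nu$ for all $x,y$; when $\nu=1$ we say $L$-smooth. We say that $f$ has \emph{$(r,\rho_r)$-H\"older growth} if $f(x)-f^\star\ge\rho_r\dist(x,\cX^\star)^r$ on $\cK\coloneqq\bigcup_{x^\star\in\cX^\star}\mathbb B(x^\star,\|x^0-x^\star\|)$.
\end{definition}

To turn oracle answers into a function, we use the following interpolation theorem.

\begin{lemma}[\citealp{taylor2017}]\label{lem:interp}
Given finitely many triples $(y^i,g^i,F_i)$, there is a convex $L$-smooth function $F$ with $F(y^i)=F_i$ and $\nabla F(y^i)=g^i$ for all $i$ if and only if
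\[
F_j-F_i-\inner{g^i}{y^j-y^i}\ge\tfrac1{2L}\|g^i-g^j\|^2\quad\text{for all }i,j.
\]
\end{lemma}

Throughout, we fix
\[
\theta=\frac\pi5,\qquad C=\cos^2\theta\approx0.654508,\qquad S=\sin^2\theta\approx0.345492,\qquad \omega=C-S\approx0.309017,
\]
and write
\[
m(u)\coloneqq1-2Cu+Cu^2=S+C(1-u)^2=(1-Cu)^2+CSu^2.
\]
Note that $m\ge S$ everywhere, $m\le1$ on $[0,2]$, and $m\ge1$ on $[2,\infty)$.

\section{Lower Bounds for Arbitrary Stepsize Rules}\label{sec:general}
Quadratics cannot separate stepsize rules from momentum, because Chebyshev stepsizes attain the accelerated rate on them \citep{young1953}. The reason is that the step $1/\lambda$ removes the error in the eigenspace of $\lambda$ completely. We therefore look for a replacement for an eigenspace, in which no step removes more than a fixed fraction of the error.

\begin{proposition}\label{prop:angle}
There is an absolute constant $\Lambda\ge1$ with the following property. For every $K\ge1$ and nonzero $y^0\in\reals^{2K+3}$, one can assign vectors $(y^k,g^k)_{0\le k\le K}$ to every sequence $u_0,\dots,u_{K-1}\ge0$ so that:
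\begin{enumerate}[label=(\roman*)]
\item $y^k$ and $g^k$ depend only on $u_0,\dots,u_{k-1}$, and $y^{k+1}=y^k-u_kg^k$;
\item $\inner{g^k}{y^k}=\|g^k\|^2=C\|y^k\|^2$, and hence $\|y^{k+1}\|^2=m(u_k)\|y^k\|^2$;
\item some $\Lambda$-smooth, $\Lambda^{-1}$-strongly convex function $F$ with $\min F=F(0)=0$ satisfies $F(y^k)=\frac12\|y^k\|^2$ and $\nabla F(y^k)=g^k$ for $0\le k\le K$.
\end{enumerate}
\end{proposition}

We first derive the lower bounds from this proposition, and then prove it in Section~\ref{sec:oracle}.

\subsection{Worst-case functions for adaptive stepsizes}
As in \citet{he2025}, the strongly convex case comes first and the convex case follows by tuning the condition number.

\begin{theorem}\label{thm:sc}
Let $\kappa\ge\Lambda^2$, $L,D>0$ and $K\ge1$. For every stepsize rule, there are an $L$-smooth, $(L/\kappa)$-strongly convex function $f$ and a point $x^0$ with $\|x^0-x^\star\|=D$ such that
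\[
\|x^k-x^\star\|^2\ge\exp\Big(-\frac{10\Lambda^{5/4}\,k}{\kappa^{5/8}}\Big)\|x^0-x^\star\|^2\quad\text{for all }0\le k\le K.
\]
In particular, reducing the squared distance by a factor $\varepsilon$ takes $\Omega(\kappa^{5/8}\log(1/\varepsilon))$ iterations in the worst case.
\end{theorem}

\begin{proof}
Put $\Gamma=\kappa/\Lambda^2$ and $N=\lceil\Gamma\rceil$. Lemma~\ref{lem:average} gives $\lambda_1,\dots,\lambda_N\in[1,\Gamma]$ such that
\begin{equation}\label{eq:average}
\frac1N\sum_{l=1}^N\log m(u\lambda_l)\ge-10\,\Gamma^{-5/8}\quad\text{for all }u\ge0.
\end{equation}
Set $\bar\lambda_l=L\lambda_l/(\Lambda\Gamma)$. We run $N$ copies $(y_l^k,g_l^k)$ of Proposition~\ref{prop:angle} in orthogonal spaces, with $\|y_l^0\|=D/\sqrt N$. At $x^k=(y^k_1,\dots,y^k_N)$, we report to the rule the value $\frac12\sum_l\bar\lambda_l\|y_l^k\|^2$ and the gradient $(\bar\lambda_lg^k_l)_l$, with $f^\star=0$. When the rule returns $h_k$, we pass the step $h_k\bar\lambda_l$ to copy $l$. By (i), this process is well defined.

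After $K$ steps, let $F_l$ be the function given by (iii) for copy $l$, and define
\[
f(y_1,\dots,y_N)=\sum_{l=1}^N\bar\lambda_lF_l(y_l).
\]
This function is $L$-smooth and $L/(\Lambda^2\Gamma)$-strongly convex, with $x^\star=0$ and $f^\star=0$. It agrees with every reported value and gradient. By induction on $k$, running the rule on $f$ therefore reproduces $x^0,\dots,x^K$. Finally, (ii), the AM--GM inequality and \eqref{eq:average} give
\[
\frac{\|x^k\|^2}{D^2}=\frac1N\sum_{l=1}^N\prod_{i<k}m(h_i\bar\lambda_l)\ge\exp\Big(\sum_{i<k}\frac1N\sum_{l=1}^N\log m(h_i\bar\lambda_l)\Big)\ge\exp(-10k\Gamma^{-5/8}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cvx}
Let $L,D>0$ and $K\ge1$. For every stepsize rule, there are a convex $L$-smooth function $f$ with a unique minimizer $x^\star$ and a point $x^0$ with $\|x^0-x^\star\|=D$ such that
\[
\min_{0\le k\le K}\ \frac{f(x^k)-f^\star}{L\|x^0-x^\star\|^2}\ge\frac{1}{2\ee^{10}\Lambda^2K^{8/5}}.
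\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:sc} with $\kappa=\Lambda^2K^{8/5}$. Then $\|x^k-x^\star\|^2\ge\ee^{-10}D^2$ for all $k\le K$, and strong convexity gives $f(x^k)-f^\star\ge\frac{L}{2\kappa}\|x^k-x^\star\|^2$.
\end{proof}

\begin{remark}
The oracle, the initial point and the minimizer are the same for all rules. The bounds therefore hold even if the rule is told $x^\star$. The interpolating function does depend on the rule, through the stepsizes it selects.
\end{remark}

\subsection{Keeping a fixed angle against arbitrary stepsizes}\label{sec:oracle}
The oracle maintains a moving orthonormal frame. After each step, it tilts the frame toward unused coordinates. The tilt must be strong enough to keep the trajectory away from its past, and gentle enough to preserve convexity and smoothness after short steps.

\paragraph{The oracle.} For $u\ge0$, let $\sigma(u)=\max\{1-u,0\}$ and define $\phi(u)\in[0,\pi)$ by
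\[
\sqrt{m(u)}\,(\cos\phi(u),\sin\phi(u))=(1-Cu,\sqrt{CS}\,u).
\]
Since $\phi'=\sqrt{CS}/m\le\sqrt{C/S}<\pi$, we have $\phi(u)\le\pi\min\{u,1\}$. For an absolute constant $n\ge2$ chosen below, set
\[
A=\begin{pmatrix}0&-n\\ n&1+n^2\end{pmatrix},\qquad B(\sigma)=\exp(A\log\sigma)\ \text{ for }0<\sigma\le1,\qquad B(0)=0.
\]
Then $B(\sigma)B(\sigma')=B(\sigma\sigma')$, and $\|B(\sigma)\|\le1$ because $A+A^\top\succeq0$. The left eigenvectors of $A$ give
\begin{equation}\label{eq:eig}
(1,\tfrac1n)B(\sigma)=\sigma\,(1,\tfrac1n),\qquad(\tfrac1n,1)B(\sigma)=\sigma^{n^2}(\tfrac1n,1).
\end{equation}

Start from an orthonormal triple $(X_0,V_0,W_0)$ with $X_0=y^0/\|y^0\|$. Given $(X_k,V_k,W_k)$ with $y^k=\|y^k\|X_k$, the oracle answers
\[
g^k=\sqrt C\,\|y^k\|\,G_k,\qquad G_k\coloneqq\cos\theta\,X_k+\sin\theta\,V_k.
\]
On receiving $u_k$, it sets $\phi=\phi(u_k)$, $B=B(\sigma(u_k))$ and
\begin{equation}\label{eq:frame}
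X_{k+1}=\cos\phi\,X_k-\sin\phi\,V_k,\qquad
\begin{pmatrix}V_{k+1}\\W_{k+1}\end{pmatrix}=B\begin{pmatrix}\sin\phi\,X_k+\cos\phi\,V_k\\W_k\end{pmatrix}+(I-BB^\top)^{1/2}\begin{pmatrix}E_k\\E_k'\end{pmatrix}.
\end{equation}
Here $E_k,E_k'$ are orthonormal and orthogonal to all vectors used so far, so $2K+3$ dimensions suffice. The new triple is orthonormal, and $y^{k+1}\coloneqq y^k-u_kg^k=\sqrt{m(u_k)}\,\|y^k\|X_{k+1}$. Thus (i) and (ii) hold.

For (iii), we need lower bounds on the quantities
\begin{equation}\label{eq:bregman}
\Delta(j,i)\coloneqq\tfrac12\|y^j\|^2-\tfrac12\|y^i\|^2-\inner{g^i}{y^j-y^i}=\tfrac12\big(\|y^j\|^2+\omega\|y^i\|^2\big)-\inner{g^i}{y^j}.
\end{equation}

\paragraph{A planar dynamical system.} For large $n$, the inner products in \eqref{eq:bregman} are governed by the contractions
\[
T(u)\coloneqq\begin{pmatrix}1&0\\0&\sigma(u)\end{pmatrix}\begin{pmatrix}\cos\phi(u)&-\sin\phi(u)\\ \sin\phi(u)&\cos\phi(u)\end{pmatrix}.
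\]
To a pair $i<j$, which we call a \emph{window}, we associate
\[
T=T(u_{j-1})\cdots T(u_i),\qquad M=\prod_{k=i}^{j-1}m(u_k)=\frac{\|y^j\|^2}{\|y^i\|^2},\qquad s=\sum_{k=i}^{j-1}\min\{u_k,1\}.
\]
We call $s$ the \emph{length} of the window. Let $e=(1,0)^\top$ and $v=(\cos\theta,\sin\theta)^\top$. The next three lemmas are proved in Appendix~\ref{app:general}. The first establishes the required inequalities for the planar system.

\begin{lemma}\label{lem:planar}
(a) For every $s_->0$ there is $\eta\in(0,1)$ such that every window with $s\ge s_-$ satisfies
\[
\sqrt{CM}\,e^\top Tv\le(1-\eta)\frac{M+\omega}2,\qquad\sqrt{CM}\,v^\top Te\le(1-\eta)\frac{1+\omega M}2.
\]
(b) There is an absolute constant $s_+\ge1$ such that $\|T\|\le1/4$ whenever $s\ge s_+$.
\end{lemma}

The second compares the oracle with the planar system.

\begin{lemma}\label{lem:track}
Let $\xi\in\reals^2$ be a unit vector, let $z=\xi_1X_i+\xi_2V_i$, and for $k\ge i$ let $(P_k,Q_k,R_k)=(\inner z{X_k},\inner z{V_k},\inner z{W_k})$. Then $\|(P_k,Q_k,R_k)\|$ is nonincreasing in $k$, and
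\[
\|(P_j,Q_j)^\top-T\xi\|+|R_j|\le(3+2\pi s)/n.
\]
\end{lemma}

The third handles short windows, where this comparison is too coarse.

\begin{lemma}\label{lem:short}
There are absolute constants $s_-\in(0,1)$ and $c_1$, independent of $n$, such that every window with $s\le s_-$ satisfies
\[
\min\{\Delta(j,i),\Delta(i,j)\}\ge\frac{s^2}{20}\|y^i\|^2,\qquad\|y^i-y^j\|^2+\|g^i-g^j\|^2\le c_1n^2s^2\|y^i\|^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:angle}]
Only (iii) remains. Take $s_-$ from Lemma~\ref{lem:short}, then $\eta$ and $s_+$ from Lemma~\ref{lem:planar}. None of them depends on $n$, so we can fix $n$ with $(3+2\pi(s_++1))/n\le\eta/4$. Add an index $\star$ with $y^\star=g^\star=0$. We claim that, for an absolute constant $c\in(0,1]$,
\begin{equation}\label{eq:strong}
\Delta(j,i)\ge c\,\big(\|y^i-y^j\|^2+\|g^i-g^j\|^2\big)\quad\text{for all }i,j\in\{0,\dots,K,\star\}.
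\end{equation}
The bracket is at most $4(\|y^i\|^2+\|y^j\|^2)$. By \eqref{eq:bregman}, the claim thus holds for any pair in which $\inner{g^i}{y^j}$ is at most a fixed fraction, smaller than one, of $\frac12(\|y^j\|^2+\omega\|y^i\|^2)$. This covers the pairs involving $\star$.

Now consider a window $i<j$, scaled so that $\|y^i\|=1$. We treat both orders of the pair. We have
\[
\inner{g^i}{y^j}=\sqrt{CM}\inner{G_i}{X_j},\qquad\inner{g^j}{y^i}=\sqrt{CM}\inner{X_i}{G_j}.
\]
These must be compared with $(M+\omega)/2$ and $(1+\omega M)/2$, respectively. Both targets are at least $\sqrt{\omega M}\ge\frac23\sqrt{CM}$.

\textsf{Case 1: $s\le s_-$.} Lemma~\ref{lem:short} gives \eqref{eq:strong} directly.

\textsf{Case 2: $s_-<s\le s_+$.} Apply Lemma~\ref{lem:track} with $\xi=v$ and with $\xi=e$. The two inner products differ from the left-hand sides in Lemma~\ref{lem:planar}(a) by at most $\eta\sqrt{CM}/4$. Each is therefore at most $1-\eta/2$ times its target.

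\textsf{Case 3: $s>s_+$.} Let $l\le j$ be the first index for which the window $i<l$ has length at least $s_+$. This length is at most $s_++1$. Lemmas~\ref{lem:planar}(b) and~\ref{lem:track} give $\|(P_l,Q_l,R_l)\|\le1/2$ for both choices of $\xi$, and the same bound then holds at $j$. Each inner product is at most $\sqrt{CM}/2$, hence at most $3/4$ of its target.

This proves \eqref{eq:strong}. Consider the triples $(y^i,\,g^i-cy^i,\,\frac{1-c}2\|y^i\|^2)$. For them, the left-hand side in Lemma~\ref{lem:interp} equals
\[
\Delta(j,i)-\tfrac c2\|y^i-y^j\|^2\ge\tfrac c2\big(\|y^i-y^j\|^2+\|g^i-g^j\|^2\big)\ge\tfrac c4\|g^i-g^j-c(y^i-y^j)\|^2.
\]
They are thus interpolated by a convex $(2/c)$-smooth function. Adding $\frac c2\|\cdot\|^2$ yields $F$, with $\Lambda=3/c$.
\end{proof}

\section{Tight Convergence of Polyak-Type Rules Across Function Classes}\label{sec:polyak}
For Polyak-type rules, a single copy of the oracle gives stronger bounds. The rule can never eliminate the gradient of that copy, and this gradient keeps the denominator of \eqref{eq:polyak} large.

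\subsection{Smooth strongly convex functions}
\begin{theorem}\label{thm:band}
For all $0<\gamma_-\le\gamma_+$ there are constants $\kappa_0>c>0$ with the following property. For every Polyak-type rule with these parameters, every $\kappa\ge\kappa_0$, $L>0$ and $K\ge1$, there are an $L$-smooth, $(L/\kappa)$-strongly convex function $f$ and a point $x^0\ne x^\star$ such that
\[
f(x^k)-f^\star\ge\tfrac12(1-c/\kappa)^{2k}\,(f(x^0)-f^\star)\quad\text{for all }0\le k\le K.
\]
\end{theorem}

\begin{proof}
Set
\[
t=\min\Big\{1,\frac{\gamma_-}8\Big\},\qquad H=\frac{\gamma_+}{2C}\Big(1+\frac1{St}\Big),\qquad\mu_0=\min\Big\{t,\frac1{2H},\frac1\Lambda\Big\}.
\]
For $0<\mu\le\mu_0$, run the rule against
\begin{equation}\label{eq:twoblock}
\Phi(a,y)=\tfrac\mu2a^2+F(y),
\end{equation}
where $F$ comes from Proposition~\ref{prop:angle} with $u_k=h_k$, as in the proof of Theorem~\ref{thm:sc}. Write $A_k=\mu a_k^2$ and $M_k=\|y^k\|^2$, and start from $A_0=M_0=1$. Then
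\[
\Phi(x^k)=\frac{A_k+M_k}2,\quad\alpha_k=\frac{A_k+M_k}{2(\mu A_k+CM_k)},\quad A_{k+1}=(1-\mu h_k)^2A_k,\quad M_{k+1}=m(h_k)M_k.
\]
We show by induction that $M_k\ge StA_k$. This holds at $k=0$. If it holds at $k$, then $h_k\le H$, so $(1-\mu H)^2A_k\le A_{k+1}\le A_k$. If $M_k\ge tA_k$, then $M_{k+1}\ge SM_k\ge StA_{k+1}$. Otherwise $\alpha_k\ge1/(4t)$, so $h_k\ge2$ and $M_{k+1}\ge M_k\ge StA_{k+1}$. This closes the induction and shows that
\begin{equation}\label{eq:band}
h_k\le H,\qquad\Phi(x^k)\ge\tfrac12(1-\mu H)^{2k}.
\end{equation}
The function $\Phi$ is $\Lambda$-smooth and $\mu$-strongly convex, with minimum $0$ and $\Phi(x^0)=1$. Taking $\mu=\Lambda/\kappa$, $\kappa_0=\Lambda/\mu_0$ and $c=\Lambda H$ proves the theorem for $L=\Lambda$. Other values of $L$ follow because rescaling the objective maps Polyak-type rules to Polyak-type rules with the same parameters.
\end{proof}

\subsection{H\"older smoothness and growth}
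The function \eqref{eq:twoblock} can be modified away from the trajectory so that it fits the H\"older classes. The details are in Appendix~\ref{app:polyak}.

\begin{theorem}\label{thm:holder}
Let $0<\gamma_-\le\gamma_+\le2$, $\nu\in(0,1]$ and $r>\nu+1$. There is $c>0$, depending only on these four numbers, with the following property. For every Polyak-type rule with parameters $\gamma_\pm$, all $L_\nu,\rho_r>0$ and every $K\ge1$, there are a point $x^0$ and a convex $(\nu,L_\nu)$-H\"older smooth function $f$ with $(r,\rho_r)$-H\"older growth such that
\[
\min_{0\le k\le K}f(x^k)-f^\star\ge c\max\Bigg\{\frac{L_\nu^{\frac r{r-\nu-1}}}{\rho_r^{\frac{\nu+1}{r-\nu-1}}K^{\frac{r(\nu+1)}{2(r-\nu-1)}}},\ \frac{L_\nu\dist(x^0,\cX^\star)^{\nu+1}}{K^{\frac{\nu+1}2}}\Bigg\}.
\]
\end{theorem}

\begin{remark}
For $h_k=\gamma\alpha_k$ with $\gamma\in(0,2)$, Theorem~4.1 of \citet{he2025} bounds the best gap from above by a constant times the first term. That theorem is therefore tight in $K$, $L_\nu$ and $\rho_r$. Theorems~\ref{thm:band} and~\ref{thm:holder} also show that no deterministic perturbation of the multiplier within $[\gamma_-,\gamma_+]$ improves the order of the worst-case rate. They do not address rounding errors in the iterates themselves.
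\end{remark}

\section{Conclusions}
One construction shows that no deterministic nonnegative stepsize rule matches Nesterov's rates, and gives tight bounds for Polyak-type rules. We do not know whether the general bound is tight: the best exponent for adaptive rules on smooth convex functions lies between $\log_2(1+\sqrt2)\approx1.27$ and $8/5$. A fixed angle $\theta$ corresponds to the exponent $2-2\theta/\pi$, and $\Delta(\star,i)\ge0$ forces $\theta\le\pi/4$, so this construction cannot go below $3/2$. Line searches, negative stepsizes and the expected error of randomized rules also remain open.

\clearpage
\appendix
\section*{Appendix}
\section{Technical Lemmas}

\begin{lemma}\label{lem:average}
Let $\Gamma\ge1$, $N=\lceil\Gamma\rceil$ and $\lambda_l=\min\{\Gamma,(N/l)^{8/5}\}$ for $1\le l\le N$. Then \eqref{eq:average} holds.
\end{lemma}

\begin{proof}
We may assume $u>0$. For $0<a<1$ and complex $z\notin(-\infty,0]$, integration by parts and Euler's beta integral give
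\[
\int_0^\infty\log(1+zt)\,t^{-1-a}\,dt=\frac{\pi z^a}{a\sin\pi a}.
\]
Take $a=5/8$ and $z=\ee^{4\pi\mathrm i/5}\cos\theta$. Then $m(t)=|1+zt|^2$ and $z^a$ is purely imaginary, so $\int_0^\infty\log m(t)\,t^{-13/8}dt=0$. The integrand is nonpositive on $(0,2]$ and nonnegative on $[2,\infty)$, so its integral over $[u,\infty)$ is nonnegative. Let $U$ be uniform on $(0,1)$ and $Z=U^{-8/5}$. Then
\[
\mathbb E\log m(uZ)=\tfrac58u^{5/8}\int_u^\infty\log m(t)\,t^{-13/8}dt\ge0.
\]
Since $m(t)\ge CSt^2$, we have $|tm'(t)/m(t)|\le2|zt|/|1+zt|\le2/\sin\theta<3.5$. Thus $\log m(t)$ is $3.5$-Lipschitz in $\log t$. Replacing $Z$ by $\min\{Z,\Gamma\}$ therefore changes the expectation by at most $3.5\,\mathbb E(\log(Z/\Gamma))_+=5.6\,\Gamma^{-5/8}$.

As a function of $U$, the truncated integrand has total variation at most $3.5\log\Gamma$. The left-hand side of \eqref{eq:average} is its Riemann sum with $N$ equal cells. It differs from the expectation by at most $3.5(\log\Gamma)/N\le3.5\,\Gamma^{-5/8}$, since $\log\Gamma\le\Gamma^{3/8}$. The two errors sum to less than $10\,\Gamma^{-5/8}$.
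\end{proof}

From now on, let $\delta\coloneqq\omega/(2C)\approx0.236068$, so that $1-\delta=1/(2C)$.

\begin{lemma}\label{lem:run}
Apply to $(p,q)$ finitely many maps of the form
\begin{equation}\label{eq:shortstep}
p^+=mp,\qquad q^+=\beta q+(1-m)p,\qquad\text{where }\beta\in[0,1],\ m=S+C\beta^2,
\end{equation}
and let $w\in(0,1]$ be the product of the factors $m$.
\begin{enumerate}[label=(\alph*)]
\item Starting from $(0,C)$, the result satisfies $p=0$ and $0\le q\le Cw^{1-\delta}$.
\item Starting from $(S,C)$, the result satisfies $p=Sw$ and $0\le q\le\frac C\omega(w^{1-\delta}-2Sw)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=\beta+S(1-\beta)^2=S+\omega\beta+S\beta^2$. The function $\log m-2C\log\chi$ vanishes at $\beta=1$ and has derivative $-2CS\omega(1-\beta)^2(1+\beta)/(m\chi)\le0$. Hence $\beta\le\chi\le m^{1-\delta}$ on $[0,1]$, which proves (a).

For (b), the inequality $q\ge(C/S)p$ holds at the start. It is preserved because $\beta+S(1-\beta^2)\ge m$. Consequently $Y\coloneqq q+2Cp/\omega$ satisfies $Cp/\omega\le SY$, and
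\[
Y^+=\beta Y+(1-\beta)^2\,Cp/\omega\le\chi Y\le m^{1-\delta}Y.
\]
Initially $Y=C/\omega$, so at the end $Y\le(C/\omega)w^{1-\delta}$. Substituting $p=Sw$ gives (b).
\end{proof}

\begin{lemma}\label{lem:constants}
For $\ell\in\{3/4,1\}$, let $a=1-(1+\ell)\delta$ and $\Psi(b)=b\,(1+\delta/b)^{-\ell}(S+Cb^2)^{-a}$. Define
\[
c_q=\frac C\omega\cdot\frac{\ell^\ell}{(1+\ell)^{1+\ell}(2S)^\ell},\qquad c_x=(2C)^\ell c_q,\qquad c_b=c_q\sup_{b>0}\Psi(b),\qquad c_0=\sup_{b>0}\frac{Cb}{(S+Cb^2)^a}.
\]
The pair $(p,q)$ of Lemma~\ref{lem:run}(b) satisfies, for all $b>0$,
\begin{equation}\label{eq:power}
q\le c_qw^a,\qquad p+q\le c_xw^a,\qquad bq-p\le c_b\big(w(S+Cb^2)\big)^a.
\end{equation}
Moreover, $c_q,c_b<1$, and for all $M>0$,
\begin{equation}\label{eq:margin}
c_0c_bc_xM^a\le0.99\,\frac{M+\omega}2\quad(\ell=3/4),\qquad c_b^2c_qM^a\le0.99\,\frac{1+\omega M}2\quad(\ell=1).
\end{equation}
\end{lemma}

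\begin{proof}
For $E>0$, substituting $t=w^\delta$ gives
\[
\frac{w^{1-\delta}-Ew}{w^a}=t^\ell(1-Et)\le\frac{\ell^\ell}{(1+\ell)^{1+\ell}E^\ell}.
\]
By Lemma~\ref{lem:run}(b), the quantities $q$, $p+q$ and $q-p/b$ are at most $\frac C\omega(w^{1-\delta}-Ew)$ with $E=2S$, $E=S/C$ and $E=2S(1+\delta/b)$, respectively. This proves \eqref{eq:power}.

It remains to evaluate the constants. The function $\log\Psi$ is concave in $\log b$, because its slope $1+\ell\delta/(b+\delta)-2aCb^2/(S+Cb^2)$ is decreasing. We bound its maximum by a tangent line.

\textsf{Case $\ell=3/4$, $a\approx0.586881$.} Direct evaluation gives $c_q<0.846$ and $c_x<1.036$. The supremum in $c_0$ is attained at $b^2=S/(C(2a-1))$, which gives $c_0<0.694$. The slope of $\log\Psi$ is positive at $b=2$ and lies in $(-0.018,0)$ at $b=5/2$, where $\log\Psi<-0.025$. Hence $\sup\Psi<\exp(-0.025+0.018\log\frac54)<0.98$ and $c_b<0.83$. Therefore $c_0c_bc_x<0.597$, while
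\[
\min_{M>0}\frac{M+\omega}{2M^a}=\frac{\omega^{1-a}}{2a^a(1-a)^{1-a}}>0.606.
\]

\textsf{Case $\ell=1$, $a\approx0.527864$.} Here $c_q<0.767$. The slope is positive at $b=5$ and lies in $(-0.003,0)$ at $b=6$, where $\log\Psi<0.0777$. Hence $\sup\Psi<\exp(0.0777+0.003\log\frac65)<1.082$ and $c_b<0.83$. Therefore $c_b^2c_q<0.529$, while
\[
\min_{M>0}\frac{1+\omega M}{2M^a}=\frac{\omega^a}{2a^a(1-a)^{1-a}}>0.537.
\]
Both ratios $0.597/0.606$ and $0.529/0.537$ are below $0.99$, which proves \eqref{eq:margin}.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:general}}\label{app:general}
\subsection{Proof of Lemma~\ref{lem:planar}}
Consider an orbit $\xi^{k+1}=T(u_k)\xi^k$ for $k\ge i$, and let $M_k=\prod_{i\le l<k}m(u_l)$. Introduce the coordinates
\[
q_k=\sqrt{CM_k}\,v^\top\xi^k,\qquad p_k=\sqrt{M_k}\,e^\top\xi^k-q_k,
\]
so that $\sqrt{M_k}\,\xi^k=\big(p_k+q_k,\ (Sq_k-Cp_k)/\sqrt{CS}\big)^\top$. With $\beta=1-u$, one step reads
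\[
p^++q^+=p+\beta q,\qquad q^+=C(p+\beta q)+\sigma(u)(Sq-C\beta p).
\]
Call a step \emph{short} if $u\le1$ and \emph{long} otherwise. A short step is exactly \eqref{eq:shortstep}. A long step, with $b=u-1>0$, has $m=S+Cb^2$ and gives
\[
(p^+,q^+)=(p-bq)\,(S,C).
\]

Split the window into \emph{blocks}, each consisting of a run of short steps and then one long step, followed by a final run of short steps. Runs may be empty. A block maps $(S,C)$ to $\zeta\,(S,C)$, where $\zeta=p-bq$ and $(p,q)$ is as in Lemma~\ref{lem:run}(b). Its contribution to $M$ is the factor $\bar m=w(S+Cb^2)\ge Sw$. Call the block \emph{negative} if $\zeta<0$. For either exponent $a$ of Lemma~\ref{lem:constants},
\begin{equation}\label{eq:block}
|\zeta|\le c_b\bar m^a\ \text{ for a negative block},\qquad0\le\zeta\le Sw\le\bar m^a\ \text{ otherwise}.
\end{equation}

\paragraph{Part (a).} The quantity $\sqrt{CM}\,e^\top Tv$ is the final value of $p+q$ from the start $(0,C)$, which corresponds to $\xi^i=\sqrt Cv$. The quantity $\sqrt{CM}\,v^\top Te$ is the final value of $q$ from the start $(S,C)$, which corresponds to $\xi^i=e$.

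Suppose first that all steps are short. By Lemma~\ref{lem:run}, the two quantities are at most $CM^{1-\delta}$ and $\frac C\omega(M^{1-\delta}-2SM)$. These functions of $M$ are strictly concave, and their tangents at $M=1$ are $(M+\omega)/2$ and $(1+\omega M)/2$. Since $m(u)\le1-Cu$ on $[0,1]$, we have $M\le\ee^{-Cs_-}$. On the compact interval $[0,\ee^{-Cs_-}]$, the ratio of each function to its tangent is bounded by some $1-\eta<1$.

Now suppose that there is a long step. We prove both inequalities with $\eta=0.01$.

Start from $(0,C)$. By Lemma~\ref{lem:run}(a), the first block leads to $\zeta_0(S,C)$ with
\[
0\ge\zeta_0\ge-Cbw^{1-\delta}\ge-c_0\bar m^a.
\]
The final value of $p+q$ can thus be positive only if some later block is negative. In that case, \eqref{eq:block} and \eqref{eq:power} give $p+q\le c_0c_bc_xM^a$. The first inequality follows from \eqref{eq:margin} with $\ell=3/4$.

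Start from $(S,C)$. If no block is negative, the final value of $q$ is at most $Sc_q<0.99/2$. If the number of negative blocks is odd, then $q\le0$. Otherwise there are at least two, and $q\le c_b^2c_qM^a$. The second inequality follows from \eqref{eq:margin} with $\ell=1$.

\paragraph{Part (b).} After the first long step, the state $\xi$ is a multiple of $e$. Each later block multiplies it by $\zeta/\sqrt{\bar m}$. If $\zeta\ge0$, this factor is at most $\sqrt S<0.95$. If $\zeta<0$, then $1-\delta\ge3/4$ gives
\[
\frac{|\zeta|}{\sqrt{\bar m}}\le\frac q{\sqrt{Cw}}\le\frac{\sqrt C}\omega\big(w^{1/4}-2Sw^{1/2}\big)\le\frac{\sqrt C}{8S\omega}<0.95.
\]
Hence $\|T\|\le0.95^{30}<1/4$ if there are more than $30$ long steps.

Otherwise some run of short steps has length at least $(s-30)/31$, so its product satisfies $w\le\ee^{-C(s-30)/31}$. By Lemma~\ref{lem:run}, this run maps the basis $(0,C),(S,C)$ to vectors of norm $\cO(w^{3/4})$. In the coordinates $\xi$, its matrix therefore has norm $\cO(w^{1/4})$. All other factors of $T$ are contractions, so $\|T\|\le1/4$ once $s$ exceeds an absolute constant. \qed

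\subsection{Proof of Lemma~\ref{lem:track}}
The vector $z$ is orthogonal to $E_k$ and $E_k'$ for all $k\ge i$. By \eqref{eq:frame}, one step gives
\begin{equation}\label{eq:PQR}
P^+=P\cos\phi-Q\sin\phi,\qquad\tilde Q\coloneqq P\sin\phi+Q\cos\phi,\qquad(Q^+,R^+)^\top=B(\sigma)(\tilde Q,R)^\top.
\end{equation}
This is a rotation followed by a contraction. Thus $\|(P,Q,R)\|$ is nonincreasing and at most $1$.

Let $\bar Q=Q+R/n$. The first identity in \eqref{eq:eig} gives
\[
\begin{pmatrix}P^+\\ \bar Q^+\end{pmatrix}=T(u)\begin{pmatrix}P\\ \bar Q\end{pmatrix}+\frac Rn\begin{pmatrix}\sin\phi\\ \sigma(1-\cos\phi)\end{pmatrix}.
\]
The last term has norm at most $\phi/n$. Since $R_i=0$, $\|T(u)\|\le1$ and $\sum_k\phi(u_k)\le\pi s$, we obtain $\|(P_j,Q_j)^\top-T\xi\|\le(1+\pi s)/n$.

Next let $\bar R=R+Q/n$. The second identity in \eqref{eq:eig} gives $\bar R^+=\sigma^{n^2}(\bar R+(\tilde Q-Q)/n)$. As $|\tilde Q-Q|\le\phi$ and $|\bar R_i|\le1/n$, we get $|\bar R_j|\le(1+\pi s)/n$ and hence $|R_j|\le(2+\pi s)/n$. Adding the two bounds proves the lemma. \qed

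\subsection{Proof of Lemma~\ref{lem:short}}
Scale so that $\|y^i\|=1$ and assume $s\le1/2$, so that $s=\sum_{i\le k<j}u_k$. For $i\le k\le j$, put $\tau_k=\sum_{i\le l<k}u_l$. All implied constants below are absolute and independent of $n$. We have
\[
\|y^k\|=1-C\tau_k+\cO(s^2),\qquad\|X_k-X_i\|\le\pi s.
\]

Apply \eqref{eq:PQR} with $z=V_i$. Then $|P|\le\pi s$ throughout the window, so $|\tilde Q-Q|=\cO(s\phi)$ at each step. The matrices $B(\sigma)$ are multiplicative contractions, so
\[
\inner{V_i}{V_k}=B_{11}(\bar\sigma)+\cO(s^2),\qquad\bar\sigma\coloneqq\prod_{i\le l<k}(1-u_l)\ge1-\tau_k.
\]
By \eqref{eq:eig}, $B_{11}(\sigma)=(n^2\sigma-\sigma^{n^2})/(n^2-1)\ge\sigma$. Also $B_{11}(1)=1$, $B_{11}'(1)=0$ and $B_{11}''\ge-n^2$, so $B_{11}(\sigma)\ge1-n^2(1-\sigma)^2/2$. Therefore
\[
\|V_k-V_i\|^2\le\min\{2\tau_k,\,n^2s^2\}+\cO(s^2).
\]
Since $\|G_k-G_i\|\le\sqrt S\|V_k-V_i\|+\pi s$, it follows that
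\[
\inner{G_i}{G_k}\ge1-S\tau_k-\cO(s^{3/2}),\qquad\|G_j-G_i\|=\cO(ns).
\]
Together with the estimates on $\|y^j\|$ and $X_j$, the second bound proves the second claim of the lemma.

For the first claim, we telescope $\frac12\|y^{k+1}\|^2-\frac12\|y^k\|^2=(\frac12u_k^2-u_k)\|g^k\|^2$. We have
\[
\inner{g^i}{g^k}-\|g^k\|^2=C\|y^k\|\big(\inner{G_i}{G_k}-\|y^k\|\big)\ge C\omega\tau_k-\cO(s^{3/2}).
\]
Using $\omega\le1$ and $\sum_ku_k(\tau_k+u_k/2)=s^2/2$, we obtain
\[
\Delta(j,i)=\sum_{k=i}^{j-1}u_k\Big(\inner{g^i}{g^k}-\|g^k\|^2+\frac{u_k}2\|g^k\|^2\Big)\ge\frac{C\omega}2s^2-\cO(s^{5/2}).
\]
In the other direction, Cauchy--Schwarz gives $\|g^k\|^2-\inner{g^j}{g^k}\ge C^2(s-\tau_k)-\cO(s^2)$. Since $s-\tau_k\ge u_k$, we also have $C(s-\tau_k)-u_k/2\ge\omega(s-\tau_k-u_k/2)$. Hence
\[
\Delta(i,j)=\sum_{k=i}^{j-1}u_k\Big(\|g^k\|^2-\inner{g^j}{g^k}-\frac{u_k}2\|g^k\|^2\Big)\ge\frac{C\omega}2s^2-\cO(s^3).
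\]
As $C\omega/2>1/10$, both quantities are at least $s^2/20$ when $s$ is below an absolute constant. \qed

\section{Missing Proofs in Section~\ref{sec:polyak}}\label{app:polyak}
\subsection{Proof of Theorem~\ref{thm:holder}}
Take $H$ and $\mu_0$ from the proof of Theorem~\ref{thm:band} for the parameters $(\gamma_-/2,\gamma_+)$. Use \eqref{eq:twoblock} with $\mu=\mu_0/K$ and $A_0=M_0=1$, so that $D^2\coloneqq\|x^0\|^2=1+K/\mu_0$. Define the convex nondecreasing function
\[
\psi(t)=\int_0^t\min\{1,(32\tau-1)_+^\nu\}\,d\tau.
\]
For $t\ge1/8$, it satisfies $\psi'(t)=1$ and $t/2\le\psi(t)\le t$.

\paragraph{The trajectory.} At $x^k$, report to the rule the value $\psi(\Phi(x^k))$ and the gradient $\nabla\Phi(x^k)$, with optimal value $0$. As long as $\Phi(x^k)\ge1/8$, the returned step is of Polyak type for $\Phi$ with parameters $(\gamma_-/2,\gamma_+)$. The bound on $\Phi(x^k)$ in \eqref{eq:band} uses only the earlier steps. By induction,
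\[
\Phi(x^k)\ge\tfrac12(1-K\mu H)^2\ge\tfrac18\quad\text{for all }k\le K.
\]
The gradients also stay bounded. If $M_k\ge4$, then $A_k\le1$ gives $h_k\le5\gamma_+/(8C)\le2$, so $M_{k+1}\le M_k$. Otherwise $M_{k+1}\le4\max\{1,m(H)\}$. Hence $\|\nabla\Phi(x^k)\|^2\le G^2\coloneqq1+4\max\{1,m(H)\}$.

\paragraph{The function.} Let $\bar\Phi(x)=\min_z\{\Phi(z)+G\|x-z\|\}$. Its conjugate is $\Phi^*$ plus the indicator function of the ball of radius $G$. Thus $\bar\Phi$ is convex, $\Lambda$-smooth and $G$-Lipschitz. It has the same value and gradient as $\Phi$ wherever $\|\nabla\Phi\|\le G$.

The convex function $\hat f=\psi\circ\bar\Phi$ therefore agrees with all reported data, and $\hat f(x^k)\ge1/16$. Its minimum value is $0$, attained on $\cX^\star=\{\bar\Phi\le1/32\}$. Since $\nabla\hat f=\psi'(\bar\Phi)\nabla\bar\Phi$, it is $(\nu,\hat L)$-H\"older smooth with
\[
\hat L=\Lambda^\nu(2G)^{1-\nu}+G(32G)^\nu.
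\]

\paragraph{Growth.} We have $\Phi\ge\frac\mu2\|\cdot\|^2$ and $G\ge1$. Every point of $\cX^\star$ thus has norm at most $1/(4\sqrt\mu)+1/32\le D$, and $\cK\subseteq\mathbb B(0,3D)$. Let $x\in\cK\setminus\cX^\star$. By convexity and $\bar\Phi(0)=0$, the point $x/(32\bar\Phi(x))$ lies in $\cX^\star$. So $\vartheta\coloneqq\dist(x,\cX^\star)/(3D)$ satisfies
\[
\vartheta\le1-\frac1{32\bar\Phi(x)}\le\min\{1,\,32\bar\Phi(x)-1\}.
\]
Hence $\hat f(x)\ge\psi((1+\vartheta)/32)\ge\vartheta^{\nu+1}/64\ge\vartheta^r/64$. This is $(r,\hat\rho)$-H\"older growth with $\hat\rho=(3D)^{-r}/64$.

\paragraph{Rescaling.} Let $f(x)=\lambda\hat f(x/t)$, with initial point $tx^0$, where $\lambda,t>0$ solve $\lambda\hat Lt^{-(\nu+1)}=L_\nu$ and $\lambda\hat\rho t^{-r}=\rho_r$. These two numbers do not depend on the rule. We may therefore apply the construction above to the correspondingly rescaled rule, which has the same parameters $\gamma_\pm$. Every iterate then has gap at least $\lambda/16$, where
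\[
\lambda=\Big(\frac{L_\nu}{\hat L}\Big)^{\frac r{r-\nu-1}}\Big(\frac{\hat\rho}{\rho_r}\Big)^{\frac{\nu+1}{r-\nu-1}}=\frac{L_\nu(tD)^{\nu+1}}{\hat LD^{\nu+1}}.
\]
The initial distance to the minimizers of $f$ is at most $tD$, and $D^2\le(1+1/\mu_0)K$. The two expressions for $\lambda$ give the two terms in the theorem. \qed

\end{document}
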